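\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\DeclareMathOperator*{\E}{\mathbb{E}}
\let\Pr\relax
\DeclareMathOperator*{\Pr}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{support}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ur}{\mathbf{UR}}
\newcommand{\rcom}{\mathbf{R}^{\rightarrow,pub}}
\newcommand{\qcom}{\mathbf{Q}^{\rightarrow,*}}

\title{Optimal quantum lower bounds for universal relation,\\ samplers, and finding duplicates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the problem $\ur_k$, Alice and Bob hold distinct $n$-bit strings, and after one message from Alice, Bob must name $k$ positions where they differ (or all of them, if there are fewer). Kapralov, Nelson, Pachocki, Wang, Woodruff and Yahyazadeh showed that the randomized complexity with failure probability $\delta$ is $\Theta(t\log^2(2n/t))$, where $t=\min\{n,\max\{k,\log(1/\delta)\}\}$. We strengthen their theorem in two ways.

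First, the lower bound holds for quantum messages with arbitrary prior entanglement, for all $k$ and all $\delta$ bounded away from $1$, and even when Bob's set is contained in Alice's. It follows that quantum streaming algorithms need $\Omega(\log^3 n)$ qubits to sample from a turnstile stream, or to find a duplicate, with failure probability $1/n$. Second, when $k$ and $n/k$ grow and $\log(1/\delta)=o(k)$, we find the leading constant: the complexity is $(1+o(1))(1-\delta)\frac k2\ln\frac nk\log_2\frac nk$ bits, and half as many qubits with entanglement.

The classical proofs obtain the factor $\log(1/\delta)$ by running Bob many times on one message, which a quantum message does not permit. Our proof never runs Bob twice. We take the Fourier transform of the square root of his state, and show that its support must be large if he rarely fails, but small if the message is short.
\end{abstract}

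\section{Introduction}\label{sec:intro}

In a strict turnstile stream, the coordinates of a vector in $\mathbb Z^n$ are incremented and decremented without ever becoming negative. The problem \emph{support-finding$_k$} asks for $k$ nonzero coordinates at the end of the stream, or for all of them if there are fewer. An $\ell_p$-sampler \cite{FIS08,JST11} solves this problem and also controls the distribution of the answer. Samplers are the basic tool of dynamic graph streaming \cite{AGM12}, where they are typically run with failure probability $\delta=1/\mathrm{poly}(n)$. A closely related problem is \textsf{FindDuplicate}$(n)$: given a stream of $n+1$ elements of $[n]$, output one that is repeated.

The classical space complexity of these problems is known \cite{JST11,KNP17}. Quantum memory, however, can save a great deal of space in a stream \cite{GKKRW07,Kal21}, and quantum messages can be exponentially shorter than classical ones for search problems \cite{BJK08}. We ask whether they help here.

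\paragraph{Universal relation.}
In the universal relation \cite{KRW95}, Alice and Bob receive $x\ne y\in\{0,1\}^n$ and look for an index where the strings differ. We use the one-way variants of \cite{KNP17}. In $\ur_k$, Bob must output $\min\{k,\|x-y\|_0\}$ such indices. In $\ur_k^\subset$, it is also promised that $\supp(y)\subset\supp(x)$, and Bob is told $\|x\|_0$. The subscript is dropped when $k=1$. Let $\rcom_\delta$ denote public coin one-way complexity with failure probability $\delta$, let $\log=\log_2$, and put
\[
t=\min\{n,\max\{k,\log(1/\delta)\}\}.
\]
The main theorem of \cite{KNP17} states that for $\delta$ bounded away from $1$,
\begin{equation}\label{eq:classical}
\rcom_\delta(\ur_k^\subset)=\Theta(t\log^2(2n/t)),
\end{equation}
with the upper bound holding for $\ur_k$ as well. (We write $2n/t$ so that the formula also covers $t$ close to $n$.)

In an \emph{entanglement-assisted} protocol, the players begin with any finite-dimensional shared state that is independent of their inputs. Alice applies a quantum operation depending on $x$ and sends $q$ qubits. Bob then measures everything he holds, in a way depending on his input. Let $\qcom_\delta$ be the least $q$ for which failure probability $\delta$ is achievable on every input. Shared states include public coins, so $\qcom_\delta\le\rcom_\delta$. The reductions of \cite{KNP17} to streaming carry over to this model, and we recall them.

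\begin{claim}\label{cl:stream}
A one-pass quantum streaming algorithm with failure probability $\delta$ needs $\qcom_\delta(\ur_k^\subset)$ qubits of memory for support-finding$_k$, even if the vector always lies in $\{0,1\}^n$. It needs $\qcom_\delta(\ur^\subset)$ qubits for \textsf{FindDuplicate}$(n)$.
\end{claim}
\begin{proof}
Alice feeds $\supp(x)$ to the algorithm and sends its memory to Bob. For support-finding, Bob deletes $\supp(y)$, which leaves the vector $x-y$. For duplicates, he appends $n+1-\|x\|_0$ distinct elements from outside $\supp(y)$. Every repeated element then belongs to $\supp(x-y)$.
\end{proof}

\paragraph{Our main contribution:}
We prove that the lower bound in \eqref{eq:classical} holds in this stronger model, with no loss in any parameter.

\begin{theorem}\label{thm:main}
Fix $\delta_0<1$. For all sufficiently large $n$, all $1\le k\le n$ and all $0<\delta\le\delta_0$,
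\[
\qcom_\delta(\ur_k^\subset)=\Theta(t\log^2(2n/t)).
\]
\end{theorem}

\begin{corollary}
For the same parameters, one-pass quantum algorithms need $\Omega(t\log^2(2n/t))$ qubits for support-finding$_k$, and hence for drawing $k$ samples without replacement from any $\ell_p$ distribution. The bound with $k=1$ holds for \textsf{FindDuplicate}$(n)$.
\end{corollary}

For $t\le n^{0.99}$, the corollary matches the classical algorithms of \cite{JST11} for $\ell_0$-sampling and for duplicates. Our second result sharpens \eqref{eq:classical} to an asymptotic formula when many indices are requested. It improves both the upper and the lower bound, already for classical protocols.

\begin{theorem}\label{thm:sharp}
Suppose that $k\to\infty$, $n/k\to\infty$, $\log(1/\delta)=o(k)$, and $\delta$ is bounded away from $1$. Then
\[
\rcom_\delta(\ur_k^\subset)=(1+o(1))\,(1-\delta)\,\frac k2\,\ln\frac nk\,\log\frac nk
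\]
and $\qcom_\delta(\ur_k^\subset)=(\frac12+o(1))\,\rcom_\delta(\ur_k^\subset)$. The same formulas hold for $\ur_k$.
\end{theorem}

We do not determine the leading constant when $k=O(\log(1/\delta))$.

\subsection{Related work}

Jowhari, Sa\u{g}lam and Tardos \cite{JST11} connected $\ur$ to streaming and proved an $\Omega(\log^2n)$ bound for constant $\delta$. The closest work to ours is \cite{KNP17}, which proves \eqref{eq:classical} twice, once by an encoding argument and once by reduction from augmented indexing. For constant $\delta$, the reduction calls Bob only once. Together with Nayak's bound for random access codes \cite{Nay99}, it therefore already gives $\Omega(k\log^2(n/k))$ for quantum messages. The new part of Theorem~\ref{thm:main} is the dependence on $\delta$. For $k=1$ and $\delta=1/n$, it raises this bound from $\Omega(\log^2n)$ to $\Omega(\log^3n)$.

Later work has used variants of $\ur^\subset$ to prove lower bounds for spanning forest \cite{NY19}, recently for every failure probability at most $1/4$ \cite{CCMW26}, and for distributed connectivity \cite{Yu21}. These results are classical. Gao, Liu, Yang and Zhang \cite{GLYZ26} use matrix discrepancy to prove one-way quantum lower bounds for two other search problems, collision finding and triangle finding, at constant success probability. Entanglement can shorten a one-way quantum message exponentially \cite{AKLN26}, so allowing it is a real strengthening of the model.

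We borrow several ideas. Randomly placed groups of geometrically growing sizes come from \cite{JST11,KNP17}, and a union bound over $2^{O(\log(1/\delta))}$ sets of groups appears in \cite[Section 4.1]{KNP17}. Fourier analysis of matrix-valued functions was used for one-way quantum communication by Ben-Aroya, Regev and de Wolf \cite{BRW08}. The passage from information to Hellinger distance follows \cite{BJKS04} and its quantum analogue \cite{JRS03}.

\section{Overview of techniques}\label{sec:overview}

As in \cite{KNP17}, we treat the two terms in $t$ separately. Most of the work concerns $k=1$ and small $\delta$.

\subsection{Lower bound for small failure probability}

Both classical proofs ask Bob for an element, add it to his set, and ask again. With a quantum message this breaks down at the second question. Bob has many correct answers, so his measurement can disturb the state severely even when $\delta=0$.

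We use a static consequence of correctness instead. Let Alice hold a table, which assigns a value to each position. If two tables agree exactly on a set $T$ of positions and Bob is given the entries in $T$, then he makes the same measurement in both cases, and no answer is correct for both. The two states are therefore almost orthogonal.

To exploit this, we arrange the positions into random groups at $L=\Theta(\log(n/t))$ levels, with $m=\Theta(t)$ groups per level. Each group is controlled by a symbol of $2L$ bits. We average Bob's state over half of the bits of every symbol, and regard its square root as a function of the remaining bits. The squared Fourier coefficients of this function sum to $1$, so they define a random set $K$ of groups. Intuitively, $K$ contains the groups that Bob could decode by repeated questioning, but its definition involves no measurement. We weight a group by its depth below the top level, and prove two opposing statements.

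\emph{If Bob rarely fails, $K$ is usually heavy.} Inclusion--exclusion in the trace norm extends the orthogonality above to the averaged states. It bounds $\Pr(K\subseteq C)$ by roughly $3^{|C|}\sqrt\delta$, and there are only $2^{O(m)}$ light sets $C$.

\emph{If the message is short, $K$ is usually light.} By the chain rule, there is a level at which one more hidden bit adds only $O(q/(mL^2))$ to the entropy of Bob's state, and we make this the top level. We then merge a random sample of lower groups into one group of the top size. The merged group is distributed like a fresh top group, so flipping one of its bits barely moves the state, and the sample rarely meets $K$. A heavy $K$ would be met often. Together, the two statements give $q=\Omega(mL^2)$.

\subsection{The leading constant}

Reveal Alice's elements to Bob one at a time, in random order. When $d$ remain, his $k$ answers contain the next one with probability about $(1-\delta)k/d$, whereas a blind guess succeeds with probability $O(k/n)$. This step thus accounts for about $(1-\delta)\frac kd\log\frac nd$ bits of the message, and summing over $d$ gives the constant in Theorem~\ref{thm:sharp}. The argument is a one-element-at-a-time form of the subsampling proof in \cite[Section 3.2]{KNP17}. The matching protocol is in the appendix.

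\section{Lower bounds via the entropy of Bob's state}\label{sec:lb}

Fix a protocol with a $q$-qubit message. Let $Q$ be everything Bob holds after receiving it, and let $\rho_x$ be the state of $Q$ on Alice's input $x$. By Naimark's theorem we may add a fixed ancilla to $Q$ and assume that all of Bob's measurements are projective.

The von Neumann entropy $H$, the relative entropy $D$ and the mutual information $I$ are measured in nats. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Frobenius norms. We use the chain rule, data processing, joint convexity of $D$, and $\|AB\|_1\le\|A\|_2\|B\|_2$; see \cite{Wat18}. We also use the inequality \cite{CL14}
\begin{equation}\label{eq:hellinger}
D(\sigma\|\tau)\ge\|\sqrt\sigma-\sqrt\tau\|_2^2\qquad\text{for all states }\sigma,\tau .
\end{equation}
Finally, for any random input $X$ of Alice, the Holevo bound and its entanglement-assisted form \cite{CDNT98} give
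\begin{equation}\label{eq:holevo}
I(X;Q)\le 2q\ln2,\qquad\text{and}\qquad I(X;Q)\le q\ln 2\ \text{ if only public coins are shared.}
\end{equation}

\subsection{Communication lower bound for $\ur^\subset$}\label{sec:delta}

In this section $m\ge1$ and $L\ge9$ are integers with $m\,12^L\le n$, and the protocol solves $\ur^\subset$ with failure probability $\delta\le2^{-24m}$.

\subsubsection{Tables, groups and towers}

Let $M=m3^L$, and let $\X=(\F_2^{2L})^M$ be the $\F_2$-vector space of \emph{tables}. Identify $[M]\times\F_2^{2L}$ with a subset of $[n]$. A table $x$ represents the input with support $\{(p,x_p):p\in[M]\}$, which always has size $M$. Throughout, $X$ is a uniformly random table.

For $T\subsetneq[M]$, give Bob the set $\{(p,x_p):p\in T\}$, and let $G_{x,T}$ be the projector onto his correct answers. We need only two properties of these projectors:
\begin{gather}
\tr(G_{x,T}\,\rho_x)\ge1-\delta,\label{eq:correct}\\
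G_{x,T}\,G_{x',T}=0\quad\text{whenever }\{p:x_p=x'_p\}=T.\label{eq:orth}
\end{gather}
The second holds because the two projectors select disjoint sets of outcomes of the same measurement.

Give each position $p$ an independent, uniformly random matrix $A_p\in\mathrm{GL}_{2L}(\F_2)$. A \emph{group} is a nonempty set of positions. For a group $g$ and a symbol $a\in\F_2^{2L}$, let $u_g(a)$ be the table that equals $A_pa$ at each $p\in g$ and is zero elsewhere. Let $b_1,\ldots,b_{2L}$ be the standard basis of $\F_2^{2L}$, and put
\[
V_g=\mathrm{span}\{u_g(b_1),\ldots,u_g(b_L)\},\qquad V_\G=\sum_{g\in\G}V_g\quad\text{for a family $\G$ of groups.}
\]

Define group sizes by
\begin{equation}\label{eq:sizes}
w_1=1,\qquad w_i=\sum_{j<i}\min\{m,i-j\}\,w_j\quad(i\ge2).
\end{equation}
Since $\sum_{s\ge1}s3^{-s}<1$, induction gives $w_i\le3^{i-1}$. A \emph{tower of height $i$} is a family of disjoint groups that has $m$ groups of size $w_j$ at each \emph{level} $j\le i$. A tower of height at most $L$ uses at most $M/2$ positions. Whenever we choose random groups below, they are uniformly random disjoint sets of the stated sizes, independent of the matrices $A_p$.

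\subsubsection{Analysis}

For a subspace $V\subseteq\X$ and tables $z,u$, define
\[
\rho_z^V=\E_{u'\in V}\rho_{z+u'},\qquad
\varphi(V)=\E_{z\in\X}H(\rho_z^V),\qquad
\Delta(u\mid V)=\varphi(V+\langle u\rangle)-\varphi(V).
\]

\begin{lemma}\label{lem:shift}
\textup{(a)} The function $\varphi$ is nondecreasing under inclusion, and $\varphi(\X)-\varphi(\{0\})=I(X;Q)$.

\textup{(b)} If $V\subseteq V'$, then $\Delta(u\mid V')\le\Delta(u\mid V)$.

\textup{(c)} $\E_z\big\|(\rho_z^V)^{1/2}-(\rho_{z+u}^V)^{1/2}\big\|_2^2\le4\Delta(u\mid V)$.
\end{lemma}
\begin{proof}
Let $\tau_z=\rho_z^{V+\langle u\rangle}=\frac12(\rho_z^V+\rho_{z+u}^V)$, so that $\tau_z=\tau_{z+u}$. Pairing $z$ with $z+u$ shows that
\[
\Delta(u\mid V)=\E_zD(\rho_z^V\|\tau_z)\ge0 .
\]
This proves the monotonicity in (a), and the identity in (a) is the definition of $I(X;Q)$. Replacing $V$ by $V'$ averages both arguments of $D$ over shifts of $z$ by $V'$, so joint convexity gives (b). For (c), the triangle inequality through $\sqrt{\tau_z}$ and \eqref{eq:hellinger} bound the squared distance by $2D(\rho_z^V\|\tau_z)+2D(\rho_{z+u}^V\|\tau_{z+u})$. Now average over $z$.
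\end{proof}

We first choose the top level. Put
\[
\gamma=\frac{I(X;Q)}{mL(L-1)} .
\]

\begin{lemma}\label{lem:level}
There is an $i\in\{2,\ldots,L\}$ with the following property. If $\T$ is a random tower of height $i$, and $g^*$ is one more random group of size $w_i$, then
\[
\E\,\Delta\big(u_{g^*}(b_{L+1})\mid V_\T+V_{g^*}\big)\le\gamma .
\]
\end{lemma}
\begin{proof}
Let $\Phi(i)=\E\varphi(V_\T)$ for a random tower of height $i$. By Lemma~\ref{lem:shift}(a), $\Phi(L)-\Phi(1)\le I(X;Q)$. Hence some $i\ge2$ has $\Phi(i)-\Phi(i-1)\le mL\gamma$.

Let $g_1,\ldots,g_m$ be the groups of $\T$ at level $i$, and let $\T'$ consist of the lower levels. Starting from $V_{\T'}$, add the vectors $u_{g_r}(b_a)$, for $r\le m$ and $a\le L$, in lexicographic order. This writes $\Phi(i)-\Phi(i-1)$ as a sum of $mL$ terms. So for some $r$ and $a$,
\[
\E\,\Delta\Big(u_{g_r}(b_a)\ \Big|\ V_{\T'}+\sum_{r'<r}V_{g_{r'}}+\mathrm{span}\{u_{g_r}(b_{a'}):a'<a\}\Big)\le\gamma .
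\]
The joint distribution is unchanged if we exchange $g_r$ with $g^*$. It is also unchanged if we exchange columns $a$ and $L+1$ of $A_p$ for all $p\in g^*$. After these two exchanges, the vector in the display is $u_{g^*}(b_{L+1})$, and the subspace is contained in $V_\T+V_{g^*}$. Lemma~\ref{lem:shift}(b) finishes the proof.
\end{proof}

Fix this $i$. Choose a random family $\G=\G_0\cup\G_1\cup\G_2$ of disjoint groups, where $\G_0$ has $m$ groups of size $w_i$, and $\G_1$ and $\G_2$ are towers of height $i-1$. Thus $\G_0\cup\G_1$ and $\G_0\cup\G_2$ are each a random tower of height $i$. Choose also an independent uniform table $z$. For $h,v\in(\F_2^L)^\G$, let
\[
x(h,v)=z+\sum_{g\in\G}u_g(h_g,v_g),\qquad
\sigma_v=\E_h\rho_{x(h,v)}=\rho^{V_\G}_{x(0,v)} .
\]
Here $(h_g,v_g)\in\F_2^{2L}$ is the symbol of $g$, and we have averaged over its first half. The next lemma is the only place where we use the correctness of the protocol.

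\begin{lemma}\label{lem:overlap}
Fix $\G$, $z$ and the matrices $A_p$. If $C=\{g:v_g=v'_g\}$ is not all of $\G$, then
\[
\tr\big(\sqrt{\sigma_v}\sqrt{\sigma_{v'}}\big)\le2\sqrt\delta\cdot3^{|C|}.
\]
\end{lemma}
\begin{proof}
Let $R$ be the block row matrix whose $h$th block is $2^{-L|\G|/2}\sqrt{\rho_{x(h,v)}}$, and define $R'$ in the same way from $v'$. Then $RR^\dagger=\sigma_v$, so polar decomposition gives $\sqrt{\sigma_v}=RU$ for a contraction $U$. Likewise $\sqrt{\sigma_{v'}}=R'U'$. Therefore
\[
\tr\big(\sqrt{\sigma_v}\sqrt{\sigma_{v'}}\big)=\tr(U^\dagger R^\dagger R'U')\le\|R^\dagger R'\|_1 .
\]

The blocks of $R^\dagger R'$ are indexed by pairs $(h,h')$. Let $Z_g$ be the map on such block matrices that erases the blocks with $h_g\ne h'_g$. It is a pinching, so it does not increase the trace norm. For $J\subseteq C$, define
\[
\Pi_J=\prod_{g\in J}Z_g\prod_{g\in C\setminus J}(\mathrm{id}-Z_g).
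\]
This map keeps exactly the blocks with $\{g\in C:h_g=h'_g\}=J$. Thus $\sum_J\Pi_J=\mathrm{id}$, and $\Pi_J$ increases the trace norm by a factor of at most $2^{|C\setminus J|}$.

Fix $J$, and let $T=[M]\setminus\bigcup_{g\in\G\setminus J}g$. Since $C\ne\G$, we have $T\ne[M]$. Write $G_h=G_{x(h,v),T}$ and $G'_{h'}=G_{x(h',v'),T}$. If $\Pi_J$ keeps the block $(h,h')$, then the symbols $(h_g,v_g)$ and $(h'_g,v'_g)$ are equal exactly for $g\in J$. Every $A_p$ is invertible, so the tables $x(h,v)$ and $x(h',v')$ agree exactly on $T$. By \eqref{eq:orth},
\begin{equation}\label{eq:split}
\mathbf 1=(\mathbf 1-G_h)+G_h(\mathbf 1-G'_{h'}).
\end{equation}
Obtain $R_{\rm bad}$ and $R_{\rm good}$ from $R$ by multiplying its $h$th block on the left by $\mathbf 1-G_h$ and by $G_h$, respectively. Obtain $R'_{\rm bad}$ from $R'$ in the same way, using $\mathbf 1-G'_{h'}$. Inserting \eqref{eq:split} into each kept block gives
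\[
\Pi_J(R^\dagger R')=\Pi_J\big(R_{\rm bad}^\dagger R'+R_{\rm good}^\dagger R'_{\rm bad}\big).
\]
By \eqref{eq:correct}, both $\|R_{\rm bad}\|_2$ and $\|R'_{\rm bad}\|_2$ are at most $\sqrt\delta$. Also $\|R'\|_2=1$ and $\|R_{\rm good}\|_2\le1$. Hence $\|\Pi_J(R^\dagger R')\|_1\le2^{|C\setminus J|}\cdot2\sqrt\delta$. The lemma follows because $\sum_{J\subseteq C}2^{|C\setminus J|}=3^{|C|}$.
\end{proof}

\paragraph{The random set $K$.}
Let $f(v)=\sqrt{\sigma_v}$, and let $\hat f(\xi)=\E_v(-1)^{\langle\xi,v\rangle}f(v)$ for $\xi\in(\F_2^L)^\G$. By Parseval's identity, $\sum_\xi\|\hat f(\xi)\|_2^2=\E_v\tr\sigma_v=1$. Given $\G$, $z$ and the matrices $A_p$, draw $\xi$ with probability $\|\hat f(\xi)\|_2^2$, and set
\[
K=\{g\in\G:\xi_g\ne0\}.
\]
Expanding $f$ in characters gives, for every $C\subseteq\G$ and $s\in(\F_2^L)^\G$,
\begin{align}
\Pr_\xi(K\subseteq C)&=\E_{v,v'}\tr\big(f(v)f(v')\big),\label{eq:resample}\\
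\Pr_\xi(\langle\xi,s\rangle=1)&=\tfrac14\E_v\|f(v)-f(v+s)\|_2^2.\label{eq:flip}
\end{align}
In \eqref{eq:resample}, $v$ is uniform and $v'$ is obtained from it by resampling the coordinates outside $C$.

Give weight $0$ to the groups of $\G_0$, and weight $\min\{m,i-j\}$ to each group at level $j<i$. Write $\omega(C)$ for the total weight of $C\subseteq\G$.

\begin{lemma}\label{lem:heavy}
$\Pr(\omega(K)<m)\le1/2$.
\end{lemma}
\begin{proof}
Fix $\G$, $z$ and the matrices $A_p$. In \eqref{eq:resample}, the set on which $v$ and $v'$ agree consists of $C$ and of each other group independently with probability $2^{-L}$. If this set is all of $\G$, the trace is $1$. Otherwise Lemma~\ref{lem:overlap} applies. Thus
\begin{equation}\label{eq:oneC}
\Pr(K\subseteq C)\le2\sqrt\delta\cdot3^{|C|}(1+2^{1-L})^{|\G|}+2^{-L|\G\setminus C|}.
\end{equation}
Since $|\G|\le2mL$ and $L\ge9$, we have $(1+2^{1-L})^{|\G|}\le e^{0.1m}$.

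Let $\mathcal C$ be the family of sets $C$ with $\G_0\subseteq C\subseteq\G$ and $\omega(C)<m$. If $\omega(K)<m$, then $K\cup\G_0\in\mathcal C$. No member of $\mathcal C$ contains a group of weight $m$, and for $1\le r<m$ at most $2m$ groups have weight $r$. Using $e^{m-\omega(C)}\ge1$ for $C\in\mathcal C$, we get
\[
\sum_{C\in\mathcal C}3^{|C|}\le3^me^m\prod_{r\ge1}(1+3e^{-r})^{2m}\le3^m\exp\Big(m+\frac{6m}{e-1}\Big)\le3^me^{4.5m}.
\]
In particular $|\mathcal C|\le e^{4.5m}$, because every member has $|C|\ge m$. Each member also contains fewer than $m$ of the at least $2m$ groups outside $\G_0$, so $|\G\setminus C|\ge m$. Summing \eqref{eq:oneC} over $\mathcal C$,
\[
\Pr(\omega(K)<m)\le2\cdot2^{-12m}\,(3e^{4.6})^m+(e^{4.5}2^{-9})^m\le\tfrac14+\tfrac14 ,
\]
where we used $3e^{4.6}<2^9$ and $e^{4.5}<2^7$.
\end{proof}

\begin{lemma}\label{lem:light}
$\Pr(\omega(K)\ge m)\le16\gamma$, where the probability is over $\G$, $z$, the matrices $A_p$, and $\xi$.
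\end{lemma}
\begin{proof}
By symmetry between $\G_1$ and $\G_2$, it suffices to show that $\Pr(\omega(K\cap\G_1)\ge m/2)\le8\gamma$.

For each $j<i$, select $\min\{m,i-j\}$ of the $m$ groups at level $j$ of $\G_1$, uniformly and without replacement. Let $B$ be the set of selected groups. Let $s_g$ be a uniform nonzero vector of $\F_2^L$ for $g\in B$, and let $s_g=0$ for $g\notin B$. All these choices use fresh independent randomness. We estimate $\Pr(\langle\xi,s\rangle=1)$ from both sides.

\medskip\noindent\textbf{Step 1: the upper estimate.}
Put $u=\sum_{g\in B}u_g(0,s_g)$, so that $x(0,v+s)=x(0,v)+u$. For each $v$, the table $x(0,v)$ is uniform because $z$ is. By \eqref{eq:flip} and Lemma~\ref{lem:shift}(c),
\[
\Pr(\langle\xi,s\rangle=1)\le\E\,\Delta(u\mid V_\G).
\]
Condition on the indices of the selected groups within their levels, and on $s$. Let $\T=\G_0\cup\G_2$, and let $g^*$ be the union of the groups in $B$. By \eqref{eq:sizes}, $|g^*|=w_i$. So $\T$ and $g^*$ have the distribution in Lemma~\ref{lem:level}.

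For each $g\in B$, choose an invertible matrix $P_g$ that fixes $b_1,\ldots,b_L$ and maps $b_{L+1}$ to $(0,s_g)$. This is possible because $s_g\ne0$. Set $A'_p=A_pP_g$ for $p\in g\in B$, and $A'_p=A_p$ at all other positions. The matrices $A'_p$ are again independent, uniform, and independent of the groups. Define $u'_{g^*}$ and $V'_{g^*}$ using these matrices. Then
\[
u'_{g^*}(b_{L+1})=u,\qquad u'_{g^*}(b_a)=\sum_{g\in B}u_g(b_a)\in V_\G\quad(a\le L).
\]
The space $V_\T$ is the same for both sets of matrices, and $V_\T+V'_{g^*}\subseteq V_\G$. Lemmas~\ref{lem:shift}(b) and~\ref{lem:level} now give $\E\,\Delta(u\mid V_\G)\le\gamma$. Hence $\Pr(\langle\xi,s\rangle=1)\le\gamma$.

\medskip\noindent\textbf{Step 2: the lower estimate.}
Condition on $\G$ and $\xi$. If $K$ contains $k_j$ groups from level $j$ of $\G_1$, then
\[
\Pr(B\cap K=\emptyset)\le\prod_{j<i}\Big(1-\frac{k_j}m\Big)^{\min\{m,i-j\}}\le e^{-\omega(K\cap\G_1)/m}.
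\]
Suppose that $B$ meets $K$, and fix $g\in B\cap K$. The bit $\langle\xi_g,s_g\rangle$ equals $1$ with probability $2^{L-1}/(2^L-1)\in[\frac12,\frac23]$, independently of the other coordinates of $s$. So in this case $\langle\xi,s\rangle=1$ with probability at least $1/3$. Combining the two steps,
\[
\gamma\ge\Pr(\langle\xi,s\rangle=1)\ge\frac{1-e^{-1/2}}3\,\Pr\big(\omega(K\cap\G_1)\ge m/2\big).
\]
The coefficient on the right exceeds $1/8$.
\end{proof}

\begin{theorem}\label{thm:delta}
If $m\ge1$ and $L\ge9$ are integers, $n\ge m\,12^L$ and $\delta\le2^{-24m}$, then
\[
\qcom_\delta(\ur^\subset)\ge mL(L-1)/45 .
\]
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:heavy} and~\ref{lem:light} give $1\le\frac12+16\gamma$. Thus $I(X;Q)\ge mL(L-1)/32$. Now apply \eqref{eq:holevo} and $64\ln2<45$.
\end{proof}

\subsection{Communication lower bound for $\ur_k^\subset$}\label{sec:k}

\begin{theorem}\label{thm:k}
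Let $N=(1-\delta)n/(2e)$, and suppose that $1\le k\le N$. Then both $\rcom_\delta(\ur_k^\subset)$ and $2\,\qcom_\delta(\ur_k^\subset)$ are at least
\[
(1-\delta)\,\frac k2\,\ln\frac Nk\,\log\frac Nk .
\]
\end{theorem}
\begin{proof}
Put $\alpha=1-\delta$ and $r=\lfloor n/2\rfloor$. Let $a_1,\ldots,a_r$ be a uniformly random sequence of distinct elements of $[n]$, and give Alice the set $S=\{a_1,\ldots,a_r\}$. The state of $Q$ depends on the sequence only through $S$, so
\[
I(S;Q)=\sum_{j=0}^{r-1}I(a_{j+1};Q\mid a_1,\ldots,a_j).
\]
Consider a term for which $d=r-j$ satisfies $k\le d\le N$. Run Bob on $T=\{a_1,\ldots,a_j\}$, and let $O$ be his output. We may assume that $|O|\le k$. Given $S$, $T$ and $O$, the element $a_{j+1}$ is uniform in $S\setminus T$. Therefore $\Pr(a_{j+1}\in O)\ge\alpha k/d$.

Compare this with the law under which $a_{j+1}$ and $O$ are conditionally independent given $a_1,\ldots,a_j$. There $a_{j+1}$ is uniform on $[n]\setminus T$, so it lies in $O$ with probability at most $2k/n$. We use data processing and the variational inequality $D(\mu\|\nu)\ge\E_\mu F-\ln\E_\nu e^F$, with $F$ equal to $\theta\ge0$ when $a_{j+1}\in O$ and $0$ otherwise. This gives
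\[
I(a_{j+1};Q\mid a_1,\ldots,a_j)\ge\theta\,\frac{\alpha k}d-\frac{2k}n\,e^\theta .
\]
For $e^\theta=\alpha n/(2d)$, the right side equals $\frac{\alpha k}d\ln\frac Nd$, which decreases in $d$ on $[k,N]$. The remaining terms of the chain rule are nonnegative. Hence
\[
I(S;Q)\ge\sum_{d=k}^{\lfloor N\rfloor}\frac{\alpha k}d\ln\frac Nd\ge\int_k^N\frac{\alpha k}\eta\ln\frac N\eta\,d\eta=\frac{\alpha k}2\ln^2\frac Nk .
\]
Both bounds now follow from \eqref{eq:holevo}.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is that of \eqref{eq:classical}. For the lower bound, assume without loss of generality that $\delta_0\ge1/2$, and let $c=\min\{12^{-9},(1-\delta_0)/(6e)\}$. By discarding answers, a protocol for $\ur_k^\subset$ solves $\ur_{k'}^\subset$ for every $k'\le k$.

Suppose first that $t\le cn$. If $\log(1/\delta)\le24k$, then $k\le t\le24k$, and Theorem~\ref{thm:k} gives $\Omega(t\log^2(2n/t))$. Otherwise $t=\log(1/\delta)>24$. Take $m=\lfloor t/24\rfloor$ and $L=\lfloor\log_{12}(n/m)\rfloor\ge9$. Then Theorem~\ref{thm:delta} gives the same bound.

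If $t>cn$, replace $k$ by $\min\{k,\lfloor cn\rfloor\}$ and $\delta$ by $\max\{\delta,2^{-\lfloor cn\rfloor}\}$. This can only make the problem easier, and the new value of $t$ is $\lfloor cn\rfloor$. The first case gives $\Omega(n)$, which suffices because $t\log^2(2n/t)=O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The lower bounds follow from Theorem~\ref{thm:k}, since $\ln(N/k)=\ln(n/k)-O(1)$. The classical upper bound is Lemma~\ref{lem:upper} in the appendix. With entanglement, superdense coding \cite{BW92} transmits the same message in half as many qubits.
\end{proof}

\appendix
\section{Appendix}

\subsection{An upper bound with the optimal constant for $\rcom_\delta(\ur_k)$}

The protocol follows the plan of subsampling and sparse recovery in \cite{JST11,KNP17}. We make the samples disjoint and space their rates closely, so that Bob can pool his answers from many of them. To gain the factor $1-\delta$, Alice omits about a $\delta$ fraction of the samples.

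\begin{lemma}\label{lem:upper}
Under the hypotheses of Theorem~\ref{thm:sharp},
\[
\rcom_\delta(\ur_k)\le(1+o(1))(1-\delta)\frac k2\ln\frac nk\log\frac nk .
\]
\end{lemma}
\begin{proof}
Fix $0<\eps\le1/3$, and put
\[
\lambda=1+\eps,\quad
\kappa=\lceil\eps(1+4\eps)k\rceil,\quad
W=\lceil\log_\lambda(1/\eps)\rceil,\quad
J=\lceil\log_\lambda(n/k)\rceil+W .
\]

\emph{Checksums.} Let $B\subseteq[n]$ have size at most $N$. A \emph{checksum of capacity $a$} for $B$ is the image of $x|_B$ under a public random $\F_2$-linear map with
\[
\lceil a\log(e(1+N/a))\rceil+k+\lceil\log(J+1)\rceil
\]
output bits. Bob subtracts the image of $y|_B$ and searches for a preimage of weight at most $a$. There are at most $\binom{|B|+a}{a}\le(e(1+N/a))^a$ candidates. So with probability at least $1-2^{-k}/(J+1)$, no candidate other than $(x\oplus y)|_B$ is a preimage. In that event Bob recovers $(x\oplus y)|_B$ if it has weight at most $a$, and finds nothing otherwise.

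\emph{The protocol.} Using public coins, place each index independently into at most one of the blocks $B_0,\ldots,B_{J-1}$, choosing $B_j$ with probability $\pi_j=\eps\lambda^{-j-1}$. Let
\[
P=\lceil W/\eps\rceil,\qquad P'=\min\{P,\lceil(1-\delta+\eps)P\rceil+W\},
\]
and pick a public uniform residue $u$ modulo $P$. Call block $j$ \emph{kept} if $(j+u)\bmod P<P'$. For each kept block, Alice sends a checksum of capacity $\kappa$ with $N=2n\pi_j$. If $|B_j|>2n\pi_j$, both players ignore that block. She also sends a checksum of capacity $2k$ for all of $[n]$. Bob collects the differing indices that he recovers and outputs $k$ of them, or all of them if there are fewer.

\emph{Correctness.} Except with probability $2^{-k}$, none of the at most $J+1$ checksums has a false preimage. Let $d=\|x-y\|_0$. If $d\le2k$, the last checksum reveals every difference. Otherwise choose $j_0\ge0$ with
\[
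(1+3\eps)k\le d\lambda^{-j_0}<(1+3\eps)\lambda k ,
\]
and consider the $W$ blocks $B_{j_0},\ldots,B_{j_0+W-1}$. They exist because $\lambda^{j_0}\le n/k$. Each has expected size $\Omega_\eps(k)$ and contains at most $\eps(1+3\eps)k$ differences in expectation. Their total expected number of differences is
\[
d\lambda^{-j_0}(1-\lambda^{-W})\ge(1+3\eps)(1-\eps)k\ge(1+\eps)k .
\]
By Chernoff bounds, except with probability $e^{-\Omega_\eps(k)}$, none of these blocks is ignored, each has at most $\kappa$ differences, and together they have at least $k$. All $W$ of them are kept with probability at least $\min\{1,1-\delta+\eps\}$. The failure probability is therefore at most $\max\{0,\delta-\eps\}+e^{-\Omega_\eps(k)}$. This is eventually at most $\delta$, since $k\to\infty$ and $\log(1/\delta)=o(k)$.

\emph{Length.} Let $\ell_j$ be the checksum length for block $j$. It is nonincreasing in $j$. Since $2n\pi_j/\kappa\le2(n/k)\lambda^{-j}$,
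\[
\ell_j\le\kappa\max\{0,\log(n/k)-j\log\lambda\}+O(k+\log J).
\]
As $J=O_\eps(\log(n/k))$, summing gives
\[
\sum_{j<J}\ell_j\le\frac{\kappa\log^2(n/k)}{2\log\lambda}+o\big(k\log^2(n/k)\big)=(1+O(\eps)+o(1))\,\frac k2\ln\frac nk\log\frac nk .
\]
Cut the blocks into consecutive runs of length $P$. At most $P'$ blocks of each run are kept. By monotonicity, the kept blocks of any run after the first cost at most $P'/P$ times the full cost of the preceding run. Here $P'/P\le1-\delta+3\eps$. The first run and the checksum for $[n]$ cost $O_\eps(k\log(n/k))$ bits, which is of lower order. Since $\delta$ is bounded away from $1$, the message has at most
\[
(1+O(\eps)+o(1))(1-\delta)\,\frac k2\ln\frac nk\log\frac nk
\]
bits. This holds for every fixed $\eps\in(0,1/3]$, which proves the lemma.
\end{proof}

\end{document}
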